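\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,array,cite,hyperref}

\title{Radiative solar mass and active-sterile mixing in an $A_4$ minimal extended seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimal extended seesaw, one active neutrino is massless at tree level because two contributions to its mass cancel. Standard Model loops spoil this cancellation by a calculable amount. We construct a 3+1 model, with $A_4$ symmetry and one Higgs doublet, in which the remainder is the solar neutrino mass. For a sterile mass $m_4\gg m_3$ we obtain $m_2/m_3=0.172+0.010\ln|y|$, with an estimated uncertainty of $0.006$, where $y$ is the single neutrino Yukawa coupling. The measured value is $0.1722\pm0.0010$. The $4\times4$ mixing matrix is found in closed form. It gives $\theta_{23}=45^\circ$, $\delta=\pm90^\circ$ and $|U_{\alpha4}/U_{\alpha2}|^2=(m_2+m_3)/(m_4-m_3)$ for every flavor.
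\end{abstract}

\section{Introduction}

With the JUNO results \cite{juno}, both neutrino mass-squared differences are known to about one percent. The global fit of December 2026 \cite{nufit} is given in Table \ref{data}. For normal hierarchy (NH) with $m_1\simeq0$, it implies
\begin{equation}
m_2=8.63\ {\rm meV},\qquad m_3=50.14\ {\rm meV},\qquad m_2/m_3=0.1722\pm0.0010 .
\label{exp}
\end{equation}
Flavor models usually obtain this ratio by adjusting couplings.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
parameter & best fit $\pm1\sigma$ & $3\sigma$ range\\
\hline
$\Delta m^2_{21}\ [10^{-5}\,{\rm eV}^2]$ & $7.451^{+0.071}_{-0.069}$ & 7.241--7.662\\
$\Delta m^2_{31}\ [10^{-3}\,{\rm eV}^2]$ & $2.514\pm0.015$ & 2.469--2.563\\
$\sin^2\theta_{12}$ & $0.3039^{+0.0054}_{-0.0055}$ & 0.2875--0.3212\\
$\sin^2\theta_{23}$ & $0.480^{+0.076}_{-0.015}$ & 0.441--0.581\\
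$\sin^2\theta_{13}$ & $0.02240^{+0.00052}_{-0.00057}$ & 0.02069--0.02400\\
$\delta/^\circ$ & $207^{+24}_{-38}$ & 117--406\\
\hline
\end{tabular}
\caption{NuFit 7.0 results for NH, variant ``with ATM-IC23'' \cite{nufit}.}
\label{data}
\end{table}

The status of a fourth, sterile neutrino has also changed. MicroBooNE excludes the explanation of the LSND and MiniBooNE anomalies by one light sterile state at 95\% CL \cite{microboone}, and KATRIN sees no such state \cite{katrin}. Heavier and more weakly mixed states remain possible. We therefore leave $m_4$ free and ask the model to predict the mixing.

The minimal extended seesaw (MES) \cite{chun,barry,hzhang} makes the sterile neutrino light by the same mechanism as the active ones. Its flavor structure has been studied at tree level by many authors, for example in Refs. \cite{hzhang,nath,das,kmg,singh}. These works use three right-handed neutrinos and have a massless lightest state. Singh, Robertson and Singh \cite{singh} proposed an $A_4\times Z_4\times Z_2$ model with three Higgs doublets, in which both mass splittings and the size of the active-sterile mixing are fitted. The most predictive MES model known to us is that of Krishnan, Mukherjee and Goswami \cite{kmg}. It has four real parameters, one of which is spent on $m_2/m_3$. As shown in section 4, neither tree-level mass matrix agrees with Table \ref{data}.

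In this work we go beyond tree level and compute $m_2/m_3$ from the Standard Model (SM) gauge and Higgs couplings. Several ingredients are known:
\begin{itemize}
\item The Weinberg operator and a neutrino Yukawa coupling run differently \cite{antusch,dzhang}, and Kersten and Smirnov noted that this upsets seesaw cancellations \cite{ks}.
\item In extended and inverse seesaws, $Z$ and Higgs loops \cite{pil,gl} generate masses that vanish at tree level. This was shown by Dev and Pilaftsis, also with light sterile states \cite{dp}, and by Lopez-Pavon, Pascoli and Wong \cite{lpw}. These are the closest earlier works.
\item Models with a second scalar doublet can give a tree-level $m_3$ and a radiative $m_2$ \cite{gn,is,rsv}. There the ratio depends on unknown Yukawa and scalar couplings.
\end{itemize}
The new step is to let $A_4$ tie the cancelled term to the atmospheric mass. The unknown couplings then drop out of $m_2/m_3$, apart from the logarithm of the seesaw scale. To our knowledge, this determination of the ratio has not been given before.

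The model also fixes the active-sterile mixing and the effective masses in $\beta$ decay and neutrinoless double beta decay,
\begin{equation}
m_\beta^2=\sum_{i=1}^4|U_{ei}|^2m_i^2,\qquad m_{\beta\beta}=\Big|\sum_{i=1}^4U_{ei}^2m_i\Big| .
\end{equation}

Section 2 treats the MES mechanism at one loop, and section 3 describes and solves the model. Section 4 compares the results with data. Section 5 contains a summary and discussion.

\section{Minimal extended seesaw mechanism at one loop}

The MES adds $n$ right-handed neutrinos $\nu_R$ and one singlet $S$ to the SM, with mass terms
\begin{equation}
-\mathcal L=\overline{\nu_L}M_D\nu_R+\tfrac12\overline{\nu_R^c}M_R\nu_R+\overline{S^c}M_S\nu_R+{\rm h.c.}
\end{equation}
We take the $\nu_R$ to decouple at a common scale $M\gg M_S,M_D$, below which only the SM fields and $S$ remain. At that scale the light mass matrix in the basis $(\nu_L,S^c)$ is
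\begin{equation}
\begin{pmatrix}A&B\\B^T&m_s\end{pmatrix}
=-\begin{pmatrix}M_D\\M_S\end{pmatrix}M_R^{-1}\begin{pmatrix}M_D^T&M_S^T\end{pmatrix}.
\label{tree}
\end{equation}
Its rank is at most $n$. Hence the active matrix $A-BB^T/m_s$ has rank at most $n-1$, and two massive active neutrinos require $n\ge3$ at tree level.

The loss of one unit of rank is a cancellation between different operators. With $v=174$ GeV, $A/v^2$ is the coefficient of the Weinberg operator, while $B/v$ is a Yukawa coupling of $S$. Their one-loop renormalization group equations (RGEs) are \cite{antusch,dzhang}
\begin{align}
16\pi^2\frac{dA}{dt}&=(4\lambda-3g^2+2T)A-\tfrac32(P_lA+AP_l),\label{rga}\\
16\pi^2\frac{dB}{dt}&=\left(T-\tfrac94g^2-\tfrac34g'^2-\tfrac32P_l\right)B,\qquad \frac{dm_s}{dt}=0 .\label{rgb}
\end{align}
Here $t=\ln(\mu/M_Z)$, the Higgs quartic term is $\lambda(H^\dagger H)^2$, $P_l=Y_lY_l^\dagger$ is diagonal in the flavor basis, and $T={\rm Tr}(P_l+3Y_uY_u^\dagger+3Y_dY_d^\dagger)$. We have dropped terms of relative order $|B|^2/v^2$ and $|m_sA|/v^2$. They are below $10^{-13}$ for $|m_s|\le10$ GeV, the range considered here.

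Let $K(t)$ be the diagonal matrix that obeys the same equation as $B$, with $K=1$ at $\mu=M$. Then $K^{-1}B$ is constant, and $\hat A=K^{-1}AK^{-1}$ satisfies
\begin{equation}
16\pi^2\frac{d\hat A}{dt}=\left(4\lambda+\tfrac32g^2+\tfrac32g'^2\right)\hat A .
\end{equation}
All Yukawa couplings have cancelled. We absorb $K$ by the replacement $M_D\to KM_D$ in eq. (\ref{tree}). The mass matrix at the weak scale is then
\begin{equation}
\mathcal M=\begin{pmatrix}rA&B\\B^T&m_s\end{pmatrix},
\label{loop}
\end{equation}
where
\begin{equation}
\frac1r\equiv1+\rho=\exp\left[\frac{3}{32\pi^2}\int_{M_Z}^M(g^2+g'^2)\frac{d\mu}{\mu}+\frac1{4\pi^2}\int_{M_h}^M\lambda\,\frac{d\mu}{\mu}\right].
\label{rho}
\end{equation}

The limits of integration are fixed by the finite one-loop correction to the $\nu_L\nu_L$ block \cite{pil,gl}. For $M\gg M_Z,M_h$ it reads
\begin{equation}
\delta A=\frac{M_DM_R^{-1}M_D^T}{32\pi^2v^2}\left(3M_Z^2\ln\frac{M^2}{M_Z^2}+M_h^2\ln\frac{M^2}{M_h^2}\right).
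\end{equation}
With $M_Z^2=(g^2+g'^2)v^2/2$ and $M_h^2=4\lambda v^2$, this is exactly the first-order term of $(r-1)A$. It provides an independent check of the sign and size of the effect. The other one-loop corrections only redefine $M_D$, $M_R$ and $M_S$, because $S$ interacts solely through its mass mixing with $\nu_R$. They preserve the form (\ref{tree}), so $\rho$ contains no one-loop term in the neutrino Yukawa couplings.

To leading order in the mixing vector $R=B/m_s$, the active mass matrix becomes
\begin{equation}
m_\nu=r\left(A-\frac{BB^T}{m_s}\right)-(1-r)\,m_sRR^T .
\label{active}
\end{equation}
The last term is absent from the tree-level analyses, and it is not small. For $M=10^{13}$ GeV we find $1-r=0.13$ in section 4. With the typical values $|m_s|=1$ eV and $R^\dagger R=0.05$, the term has size $6.6$ meV, close to $m_2$. Two general consequences follow.

\emph{Three right-handed neutrinos.} If $M_D$ is invertible and $m_s\ne0$, eq. (\ref{tree}) gives $B^TA^{-1}B=m_s$. The Schur complement of $rA$ in $\mathcal M$ is therefore $m_s-m_s/r=-\rho m_s$. Thus $\det\mathcal M=-\rho\, m_s\det(rA)\neq0$, and no neutrino is massless. Also $(\mathcal M^{-1})_{ss}=-1/(\rho m_s)$. Writing $\mathcal M=U\,{\rm diag}(m_i)\,U^T$, the usual MES prediction of a zero mass is replaced by the sum rule
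\begin{equation}
\Big(\sum_{i=1}^4m_iU_{si}^2\Big)\Big(\sum_{i=1}^4\frac{U_{si}^{*2}}{m_i}\Big)=-\frac1\rho ,
\label{sumrule}
\end{equation}
which holds to all orders in the mixing.

\emph{Two right-handed neutrinos.} Now the first term of eq. (\ref{active}) has rank at most one, and the second can supply the solar mass. The second largest singular value of the sum cannot exceed the norm of the second term. For NH, to leading order in $R$, this gives
\begin{equation}
m_4\sum_{\alpha=e,\mu,\tau}|U_{\alpha4}|^2\ \ge\ \frac{m_2}{1-r}.
\label{bound}
\end{equation}
Our model reduces to this case and saturates the bound.

\section{Model Description}

The fields and their charges are listed in Table \ref{fields}. Both $l$ and $\nu_R$ are $A_4$ triplets, so that $M_D$ and $M_R$ are proportional to the identity, as in Ref. \cite{mr}. A singlet fermion $N$ pairs with one of the three $\nu_R$ and removes it from the seesaw. The flavons $\psi,\phi,\eta,\chi$ are real and $\zeta$ is complex. The group $Z_4$ acts as lepton number, $Z_4'$ keeps $S$ light, and $Z_2\times Z_2'$ distinguishes the triplet flavons.

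\begin{table}[h]
\centering
\begin{tabular}{|c|ccccc|c|ccccc|}
\hline
 & $l$ & $e_R,\mu_R,\tau_R$ & $\nu_R$ & $N$ & $S$ & $H$ & $\psi$ & $\phi$ & $\eta$ & $\chi$ & $\zeta$\\
\hline
$SU(2)_L$ & 2&1&1&1&1&2&1&1&1&1&1\\
$A_4$ & 3&$1,1',1''$&3&1&1&1&3&3&3&1&1\\
$Z_4$ & $i$&$i$&$i$&$-i$&$-i$&1&1&1&1&$-1$&1\\
$Z_4'$ & 1&1&1&1&$i$&1&1&1&1&1&$-i$\\
$Z_2$ & $+$&$-$&$+$&$+$&$-$&$+$&$-$&$+$&$-$&$+$&$+$\\
$Z_2'$ & $+$&$+$&$+$&$-$&$-$&$+$&$+$&$-$&$-$&$+$&$+$\\
\hline
\end{tabular}
\caption{Fields and charges.}
\label{fields}
\end{table}

We use the real basis of $A_4$. With $\omega=e^{2\pi i/3}$, the singlet products are $(ab)_1=a\cdot b$ and $(ab)_{1''}=a_1b_1+\omega a_2b_2+\omega^2a_3b_3$, and $(ab)_{1'}$ follows from $\omega\leftrightarrow\omega^2$. The leading Yukawa terms are
\begin{align}
-\mathcal L={}&\frac{y_e}{\Lambda}(\bar l\psi)_1He_R+\frac{y_\mu}{\Lambda}(\bar l\psi)_{1''}H\mu_R+\frac{y_\tau}{\Lambda}(\bar l\psi)_{1'}H\tau_R\nonumber\\
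&+y\,(\bar l\nu_R)_1\tilde H+\tfrac12f\chi(\overline{\nu_R^c}\nu_R)_1+\tfrac12f'\chi\overline{N^c}N\nonumber\\
&+h\,\overline{N^c}(\phi\nu_R)_1+\frac{k}{\Lambda}\zeta\,\overline{S^c}(\eta\nu_R)_1+{\rm h.c.},
\label{lag}
\end{align}
where $\tilde H=i\tau_2H^*$ and all couplings may be complex.

We take $\Lambda\sim10^{18}$ GeV, triplet vevs of order $v_f\sim10^{16}$ GeV, and $\langle\chi\rangle\sim v_f/20$. The flavons are assumed not to be lighter than the right-handed neutrinos. The heavy field $\zeta$ acquires a small vev from a linear term that breaks $Z_4'$ softly.

The triplet vevs follow from the renormalizable potential
\begin{align}
V={}&a_1(\psi\cdot\psi-3v_\psi^2)^2+a_2\sum_{i<j}(\psi_i^2-\psi_j^2)^2+a_3(\phi\cdot\phi-v_\phi^2)^2+a_4(\eta\cdot\eta-v_\eta^2)^2\nonumber\\
&+a_5(\phi\cdot\eta)^2+a_6(\psi\cdot\phi-\sqrt3\,c_1v_\psi v_\phi)^2+a_7(\psi\cdot\eta-\sqrt3\,c_2v_\psi v_\eta)^2 ,
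\label{pot}
\end{align}
with $a_i>0$ and $c_1^2+c_2^2<1$. It is $A_4$ invariant and breaks $Z_2\times Z_2'$ only through mass terms. We assume that the other allowed couplings are small compared with the $a_i$. The global minima are the points where every square vanishes. Up to $A_4$ and an overall sign, they are
\begin{equation}
\langle\psi\rangle=v_\psi(1,1,1),\qquad\langle\phi\rangle=v_\phi n_1,\qquad\langle\eta\rangle=v_\eta n_2 ,
\end{equation}
where $n_1,n_2$ are real orthonormal vectors with $n_i\cdot(1,1,1)/\sqrt3=c_i$. We set $n_3=n_1\times n_2$. A common rotation of the $n_i$ about $(1,1,1)$ is fixed only by the omitted couplings. It has no effect on observables, since it amounts to rephasing $\mu$ and $\tau$.

The charged lepton mass matrix is
\begin{equation}
M_L=\frac{\sqrt3\,vv_\psi}{\Lambda}\,U_\omega\,{\rm diag}(y_e,y_\mu,y_\tau),\qquad
U_\omega=\frac1{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix}.
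\end{equation}
In the neutrino sector, $M_D=yv\,\mathbf 1$ and $M_S=\sigma n_2^T$, with $\sigma=k\langle\zeta\rangle v_\eta/\Lambda$. The heavy fields $(\nu_R,N)$ have the mass matrix
\begin{equation}
\begin{pmatrix}M\,\mathbf 1&M_Nn_1\\M_Nn_1^T&M'\end{pmatrix},\qquad M=f\langle\chi\rangle,\quad M'=f'\langle\chi\rangle,\quad M_N=hv_\phi ,
\end{equation}
where we choose $M>0$. The $\nu_R$ block of its inverse plays the role of $M_R^{-1}$ in eq. (\ref{tree}). It equals
\begin{equation}
\frac1M\left(n_2n_2^T+n_3n_3^T+x\,n_1n_1^T\right),\qquad x=\frac{MM'}{MM'-M_N^2}.
\end{equation}
Since $|x|\sim(M/v_f)^2\sim2\times10^{-3}$, the last term only gives $m_1\simeq|x|m_3\sim0.1$ meV, and we drop it. A component of $\langle\eta\rangle$ along $n_1$ would drop out with it, so the orthogonality of the two vevs is not essential.

Below $M_N$ the model is thus the MES with two right-handed neutrinos, which have equal masses and equal Yukawa couplings. These equalities survive the running down to $M$. They are protected by the symmetry of rotations in the $(n_2,n_3)$ plane, which is broken only by $\sigma$ and the charged lepton Yukawa couplings. From now on $y$ and $M$ denote the values at the scale $M$.

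The matrix $K$ equals a number $K_0$ times the identity, up to a tau Yukawa correction of $3\times10^{-5}$. Define $m_0=K_0^2|y|^2v^2/M$ and $m_s=|\sigma|^2/M$. Because eq. (\ref{tree}) factorizes, one common rephasing of $l$ and one of $S$ remove all phases. In the basis $(n_1,n_2,n_3,S^c)$, eq. (\ref{loop}) becomes
\begin{equation}
\mathcal M=\begin{pmatrix}0&0&0&0\\0&rm_0&0&\sqrt{m_0m_s}\\0&0&rm_0&0\\0&\sqrt{m_0m_s}&0&m_s\end{pmatrix}.
\label{final}
\end{equation}

We read off $m_1=0$ and $m_3=rm_0$. The remaining $2\times2$ block has determinant $-(1-r)m_0m_s=-\rho\,m_3m_s$, which vanishes at tree level and is negative at one loop. Call its eigenvalues $-m_2$ and $m_4$, with eigenvectors $(\cos\vartheta,-\sin\vartheta)$ and $(\sin\vartheta,\cos\vartheta)$. Its trace, determinant and first diagonal entry give
\begin{equation}
m_4-m_2=m_3+m_s,\qquad m_2m_4=\rho\,m_3m_s,\qquad m_4\sin^2\vartheta-m_2\cos^2\vartheta=m_3 .
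\label{three}
\end{equation}
Eliminating $m_s$, we obtain the main result,
\begin{equation}
\boxed{\ \frac{m_2}{m_3}=\rho\,\frac{m_4-m_3}{m_4+\rho\,m_3},\qquad\sin^2\vartheta=\frac{m_2+m_3}{m_2+m_4}\ }
\label{main}
\end{equation}
No expansion in the active-sterile mixing has been made. For $m_4\gg m_3$ the hierarchy is normal and $m_2/m_3=\rho$. In that limit $m_4\sin^2\vartheta=m_2(1+\rho)/\rho=m_2/(1-r)$, so eq. (\ref{bound}) is saturated.

Let $W=U_\omega^\dagger\,(n_1\ n_2\ n_3)$. The $4\times4$ mixing matrix is
\begin{equation}
U=\begin{pmatrix}
W_{e1}&iW_{e2}\cos\vartheta&W_{e3}&W_{e2}\sin\vartheta\\
W_{\mu1}&iW_{\mu2}\cos\vartheta&W_{\mu3}&W_{\mu2}\sin\vartheta\\
W_{\tau1}&iW_{\tau2}\cos\vartheta&W_{\tau3}&W_{\tau2}\sin\vartheta\\
0&-i\sin\vartheta&0&\cos\vartheta
\end{pmatrix},
\label{U}
\end{equation}
where the factor $i$ makes $m_2$ positive. It is exactly unitary, and it gives
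\begin{equation}
\frac{|U_{\alpha4}|^2}{|U_{\alpha2}|^2}=\frac{m_2+m_3}{m_4-m_3},\qquad\alpha=e,\mu,\tau .
\label{ratio}
\end{equation}
Eqs. (\ref{main}) and (\ref{ratio}) do not depend on the charged lepton sector or on the directions of the vevs.

We parameterize $W$ by $\theta_{12},\theta_{13},\theta_{23},\delta$ in the standard way. Since the $n_i$ are real, $W_{ei}$ is real and $W_{\tau i}=W_{\mu i}^*$. This is the known route to cobimaximal mixing \cite{fmty,ma}. The equality $|W_{\mu3}|=|W_{\tau3}|$ gives $\theta_{23}=45^\circ$. Then $0=|W_{\mu1}|^2-|W_{\tau1}|^2=\sin2\theta_{12}\sin\theta_{13}\cos\delta$. Hence
\begin{equation}
\theta_{23}=45^\circ,\quad\delta=\pm90^\circ,\quad\tan\theta_{12}=|c_2/c_1|,\quad\sin^2\theta_{13}=1-c_1^2-c_2^2 .
\end{equation}
Finally, eqs. (\ref{three}) and (\ref{U}) give the effective masses
\begin{align}
m_{\beta\beta}&=m_3\left(W_{e2}^2+W_{e3}^2\right)=m_3\left(1-\cos^2\theta_{12}\cos^2\theta_{13}\right),\label{mbb}\\
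m_\beta^2&=W_{e2}^2\left[m_4(m_2+m_3)-m_2m_3\right]+W_{e3}^2m_3^2 .
\end{align}
The first holds for $m_4$ well below the nuclear momentum scale of 100 MeV, and it is independent of $m_4$. The second applies when the kink due to $\nu_4$ in the $\beta$ spectrum is not resolved.

\section{Numerical Analysis and Results}

All numbers in this section are evaluated by hand, without a scan or a fit. The neutrino sector has five real parameters, which we take as $m_3$, $m_4$, $\theta_{12}$, $\theta_{13}$ and $|y|$. The last one enters only through the upper limit of the integrals in eq. (\ref{rho}).

The product $rK_0^2$ is the usual running factor of the Weinberg operator. It is about $0.76$ for $M\sim10^{14}$ GeV \cite{ilz} and varies slowly with $M$. Therefore $m_3=rK_0^2|y|^2v^2/M$ gives
\begin{equation}
M\simeq4.6\times10^{14}\,|y|^2\ {\rm GeV}.
\end{equation}

We use the $\overline{\rm MS}$ couplings at $M_Z$ from Ref. \cite{ahs}. In our normalization they are $g^2=0.42375$, $g'^2=0.12764$, $g_3=1.2123$, $y_t=0.967$ and $\lambda=0.1396$. At one loop,
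\begin{equation}
\frac{d\,g^{-2}}{dt}=\frac{19}{48\pi^2},\qquad\frac{d\,g'^{-2}}{dt}=-\frac{41}{48\pi^2},
\end{equation}
so the gauge integrals are elementary. With $L=\ln(M/M_Z)$ and $I_\lambda=\int_{M_h}^M\lambda\,d\mu/\mu$,
\begin{equation}
\ln(1+\rho)=\frac9{38}\ln(1+0.016995L)-\frac9{82}\ln(1-0.011046L)+\frac{I_\lambda}{4\pi^2}.
\label{closed}
\end{equation}

The last term is only about 13\% of the total, so a coarse evaluation suffices. Table \ref{run} shows the solution of the two-loop SM equations \cite{buttazzo}, obtained stepwise with Simpson's rule. The coupling $\lambda$ is almost constant beyond $t=30$. Its last entry agrees with the value $-0.009\pm0.005$ at the Planck scale that follows from Ref. \cite{buttazzo} for the same inputs, $M_t=172.4\pm0.7$ GeV and $\alpha_s=0.1180\pm0.0009$.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccccccc|}
\hline
$t$&0&5&10&15&20&25&30\\
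\hline
$g_3^2$&1.470&0.881&0.631&0.492&0.403&0.341&0.296\\
$y_t^2$&0.935&0.581&0.422&0.330&0.268&0.223&0.190\\
$-10^3\,d\lambda/dt$&22.5&9.5&5.1&2.9&1.7&0.9&0.4\\
$\lambda$&0.140&0.067&0.032&0.012&0.001&$-0.005$&$-0.009$\\
\hline
\end{tabular}
\caption{SM couplings as functions of $t=\ln(\mu/M_Z)$.}
\label{run}
\end{table}

Simpson's rule applied to the last row gives $\int_0^{30}\lambda\,dt=0.82$. The interval from $M_Z$ to $M_h$ contributes $0.04$, so $I_\lambda=0.78$ at $L=30$. We assign it the uncertainty $30\times0.005=0.15$. The resulting values of $\rho$ are shown in Table \ref{rhotab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$ [GeV]&$|y|$&$L$&gauge terms&$I_\lambda/4\pi^2$&$\rho$\\
\hline
$10^{13}$&0.15&25.42&0.1212&0.0205&0.152\\
$10^{14}$&0.47&27.72&0.1316&0.0202&0.164\\
$4.6\times10^{14}$&1.0&29.25&0.1384&0.0199&0.172\\
$10^{15}$&1.5&30.03&0.1419&0.0197&0.175\\
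\hline
\end{tabular}
\caption{The terms of eq. (\ref{closed}) and the predicted ratio $\rho\simeq m_2/m_3$.}
\label{rhotab}
\end{table}

The uncertainty of $I_\lambda$ changes $\rho$ by $0.0045$. We estimate the omitted effects by power counting:
\begin{itemize}
\item Two-loop terms in eq. (\ref{closed}) are of order $L/(16\pi^2)^2\sim10^{-3}$. The large $g_3^2y_t^2$ term comes from the Higgs wave function and is absorbed in $K$.
\item The operator $\chi\zeta^2\overline{S^c}S/\Lambda^2$ changes $m_s$ by a fraction of order $M\langle\chi\rangle/v_f^2$, and so shifts $\rho$ by about $0.003$. Direct contributions to $A$ and $B$ are of relative order $M\langle\chi\rangle/\Lambda^2<10^{-6}$.
\item Loops of heavy scalars carry no large logarithm. They contribute about $0.002$ for quartic couplings near $0.2$.
\end{itemize}
Combining these in quadrature, we find for $m_4\gg m_3$
\begin{equation}
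\boxed{\ \frac{m_2}{m_3}=0.172+0.010\ln|y|\pm0.006\ }
\label{num}
\end{equation}
This agrees with the measured value in eq. (\ref{exp}). The match of the central values at $|y|=1$ is closer than our accuracy. What matters is that every $|y|$ between $0.5$ and $2$ gives a central value within 5\% of the data. The factor containing $m_4$ in eq. (\ref{main}) lowers the ratio by less than $0.6\%$ for $m_4\ge10$ eV.

For such $m_4$ we have $\sin^2\vartheta<0.006$, so $W$ can be compared with the three-flavor fit. The angles $\theta_{12}$ and $\theta_{13}$ take their best-fit values for $c_1^2=0.6805$ and $c_2^2=0.2971$. The prediction $\sin^2\theta_{23}=1/2$ is inside the $1\sigma$ interval of Table \ref{data}. The prediction $\delta=270^\circ$ is inside the $3\sigma$ interval but outside the $1\sigma$ one. Operators with one more triplet flavon, and the running of $Y_l$ between $M_N$ and $M$, correct $W$ at the percent level.

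With $|W_{\mu2}|^2=|W_{\tau2}|^2=(1-c_2^2)/2$, the active-sterile mixing is
\begin{equation}
|U_{e4}|^2=\frac{0.0175\ {\rm eV}}{m_4+m_2},\qquad|U_{\mu4}|^2=|U_{\tau4}|^2=\frac{0.0207\ {\rm eV}}{m_4+m_2}.
\end{equation}
At $m_4=1$ eV this gives $4|U_{e4}U_{\mu4}|^2=1.4\times10^{-3}$, of the size once suggested by LSND and now disfavored \cite{microboone}. For $m_4\gtrsim20$ eV all three elements are at or below about $10^{-3}$, the level typically reached by laboratory searches in $\beta$ decay \cite{tristan}.

For $m_4\ll100$ MeV, eq. (\ref{mbb}) gives
\begin{equation}
m_{\beta\beta}=16.0\pm0.3\ {\rm meV},
\end{equation}
where the error is that of the oscillation inputs. With three neutrinos and $m_1=0$, the allowed range is only $1.4$--$3.7$ meV.

For a heavier $\nu_4$, the width into three neutrinos, $G_F^2m_4^5\sin^2\vartheta/(96\pi^3)$, bounds the lifetime by $0.25\ {\rm s}\times({\rm GeV}/m_4)^4$. For $m_4=2$--$10$ GeV this is below the nucleosynthesis limit of $0.02$ s \cite{bbn}.

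We finally compare the two earlier models with the same data. The tree-level active matrix of Ref. \cite{singh} has $m_1=0$ and $(m_\nu)_{e\mu}=(m_\nu)_{\mu\tau}$, both entries being $-b(b+t)/e$ in its notation. The triangle inequality then requires
\begin{equation}
|U_{\mu3}|\left(|U_{\tau3}|-|U_{e3}|\right)\le\frac{m_2}{m_3}|U_{\mu2}|\left(|U_{e2}|+|U_{\tau2}|\right)\le\frac{m_2}{m_3}<0.18 .
\end{equation}
The $3\sigma$ limits $|U_{\mu3}|\ge0.656$, $|U_{\tau3}|\ge0.640$ and $|U_{e3}|\le0.155$ \cite{nufit} make the left side at least $0.31$. That texture is therefore excluded for all phases. The model of Ref. \cite{kmg} predicts $\sin^2\theta_{12}=1/(3\cos^2\theta_{13})=0.341$ at tree level, well above the $3\sigma$ limit $0.3212$.

\section{Summary and discussion}

We have solved the one-loop evolution of the MES mass matrix. Its active block is rescaled relative to the sterile entries by a factor that depends only on SM couplings and the seesaw scale. With three right-handed neutrinos, this replaces the massless state by the sum rule (\ref{sumrule}). With two, which is not viable at tree level, it generates the solar mass.

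In our $A_4$ model this factor determines the ratio of the two mass splittings, which the earlier MES models had to fit. A Yukawa coupling of order one gives the measured ratio. The model uses one Higgs doublet and is compatible with all six $3\sigma$ ranges of Table \ref{data}. It predicts NH with an active mass sum of $0.059$ eV, maximal $\theta_{23}$ and $\delta$, and the whole active-sterile mixing in terms of $m_4$. If $\nu_4$ is light, it also predicts $m_{\beta\beta}=16$ meV.

The model has limitations. The angles $\theta_{12}$ and $\theta_{13}$ are inputs, and the uncertainty in eq. (\ref{num}) is partly an estimate. The calculation assumes that no other fields couple appreciably to the leptons, $S$ or the Higgs below $M$. A long-lived $\nu_4$ with the predicted mixing would be produced abundantly in the early universe. The light-mass range therefore needs a non-standard cosmology, as in the eV-scale MES models, whereas the range $2$--$10$ GeV does not. Finally, $|y|\simeq1$ drives $\lambda$ further negative above $M$ and threatens the longevity of the electroweak vacuum. A Higgs portal coupling to a heavy singlet can counteract this \cite{portal}, but we have not analyzed the full scalar potential.

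A sterile neutrino whose mixing violates eq. (\ref{ratio}) would exclude the model. So would an inverted hierarchy.

\end{document}
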